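\documentclass{amsproc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
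\DeclareMathOperator{\id}{id}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title{Mean value operators on D'Atri spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian manifold is probabilistically commutative if its spherical mean value operators commute. Every such manifold is a D'Atri space. We show that the converse fails in each dimension $n\geq 6$, the first example being the flag manifold $\SU(3)/T^2$ with its normal metric. The reason is that on a probabilistically commutative space the Taylor coefficients of the volume density Poisson commute with each other. Using this obstruction, we classify the probabilistically commutative spaces among the compact simply connected geodesic orbit manifolds of positive Euler characteristic. They are the products of symmetric spaces and spaces from two explicit series, and they are all commutative. We also construct D'Atri nilmanifolds from a representation of a compact Lie algebra and a Clifford module. This gives, in each dimension $n\geq 16$, a compact D'Atri space whose Jacobi operator has non-constant eigenvalues along a geodesic.
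\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a connected Riemannian manifold of dimension $n$. Its volume density is the function $\theta$ defined near the zero section of $TM$ by $\exp_p^*(d\mathrm{vol})=\theta(v)\,dv$. The manifold is called a D'Atri space if its local geodesic symmetries preserve the volume, i.e., if $\theta(-v)=\theta(v)$. This generalization of the locally symmetric spaces includes the harmonic spaces, the naturally reductive spaces \cite{DA} and, more generally, the geodesic orbit (g.o.) manifolds, on which each geodesic is an orbit of a one-parameter group of isometries. We refer to \cite{BTV,KPV} for surveys and to \cite{CEH,KPP} for recent results.

The mean value operators of $M$ are given for small $r$ by
$$(L_rf)(p)=\int_{v\in T_pM,\ |v|=1}f(\exp_p rv)\,d\mu(v),$$
where $\mu$ is the rotation invariant probability measure. The manifold is called probabilistically commutative if locally $L_rL_s=L_sL_r$ for all small $r,s$. This condition goes back to Roberts and Ursell \cite{RU}. It means that the distribution of the endpoint of a random walk with prescribed step lengths does not depend on the order of the steps. By the Pizzetti formula, the coefficient of $r^{2k}$ in the Taylor series of $L_r$ is a positive multiple of the Euclidean Laplacian
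$$(\Delta^{(k)}f)(p)=\Delta_0^k(f\circ\exp_p)(0),$$
where $\Delta_0$ is the Laplacian of $T_pM$. Hence the operators $\Delta^{(k)}$ of a probabilistically commutative space commute. The first of them is the Laplace--Beltrami operator $\Delta$.

A homogeneous Riemannian manifold is called commutative if the differential operators invariant under its connected isometry group commute. Kowalski and Pr\"ufer \cite{KP} established the implications
$$\text{commutative}\quad\Longrightarrow\quad\text{probabilistically commutative}\quad\Longrightarrow\quad\text{D'Atri},$$
see also \cite{Ko}. The generalized Heisenberg groups show that the first implication cannot be reversed \cite{BTV}. To our knowledge, it has remained open whether the second one can be reversed, even for naturally reductive spaces. Non-commutative naturally reductive spaces were found by Jim\'enez \cite{Ji}. This does not decide the question, since the $\Delta^{(k)}$ generate only a subalgebra of the algebra of invariant operators. We will see that the answer is negative.

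Let $\theta_j$ be the term of degree $j$ in the Taylor series of $\theta$ along the fibres. It is a function on $TM\cong T^*M$. We say that the density is \emph{involutive} if
$$\{\theta_j,\theta_k\}=0\quad\text{for all } j,k,$$
where $\{\cdot,\cdot\}$ is the canonical Poisson bracket. Since $\theta_0=1$, one may replace here $\theta$ by $\theta^{1/2}$ or by $\ln\theta$. In Section \ref{sec:symbols} we obtain the following obstruction.

\begin{theorem}\label{ThInv}
If the Euclidean Laplacians of a Riemannian manifold commute, then its density is involutive. In particular, this holds for each probabilistically commutative space.
\end{theorem}

The passage from commuting operators to commuting symbols is familiar from the theory of commutative spaces, see, e.g., \cite{Ry}. For the operators $\Delta^{(k)}$ themselves it gives nothing, as their principal symbols are $|\xi|^{2k}$. We find polynomials in these operators whose principal symbols are the Taylor coefficients of $\theta^{1/2}$, up to constant factors.

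In Section \ref{sec:normal} we study the density of a normal homogeneous space and show that involutivity is inherited by certain totally geodesic submanifolds. In Section \ref{sec:ranktwo} we check that the normal metrics on $\SU(3)/T^2$, $\SO(5)/T^2$ and one of the two spaces $\mathrm{G}_2/\Un(2)$ have non-involutive densities. Taking products with flat tori, we get

\begin{cor}\label{CorMain}
In each dimension $n\geq 6$ there exists a compact naturally reductive space, in particular a D'Atri space, that is not probabilistically commutative.
\end{cor}

For g.o.\ manifolds the bound on the dimension is sharp, since the simply connected ones of dimension at most 5 are commutative, see \cite{KPV}. Section \ref{sec:class} shows that in positive Euler characteristic these three spaces account for all failures of probabilistic commutativity.

\begin{theorem}\label{ThClass}
Let $M$ be a compact simply connected g.o.\ manifold of positive Euler characteristic. Then the following conditions are equivalent:
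\begin{itemize}
\item[1.] $M$ is probabilistically commutative;
\item[2.] the density of $M$ is involutive;
\item[3.] $M$ is a Riemannian product of symmetric spaces and of spaces
$$\SO(2k+1)/\Un(k),\qquad \Symp(k)/(\Un(1)\times\Symp(k-1))$$
with arbitrary invariant metrics;
\item[4.] $M$ is commutative.
\end{itemize}
\end{theorem}

Another generalization of the locally symmetric spaces is due to Berndt and Vanhecke \cite{BV}. A Riemannian manifold is a $\mathfrak C$-space if the Jacobi operator $R(\cdot,\dot\gamma)\dot\gamma$ has constant eigenvalues along each geodesic $\gamma$. The g.o.\ manifolds and the generalized Heisenberg groups are $\mathfrak C$-spaces, while the non-symmetric Damek--Ricci spaces are D'Atri spaces that are not, see \cite{AD,BTV}. As far as we know, all earlier examples of the latter kind contain such a factor, and so they have no compact quotients. In Section \ref{sec:nil} we give compact examples.

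A linear map $j:\z\to\so(\fv)$, where $\z$ and $\fv$ are Euclidean spaces, defines a nilpotent metric Lie algebra $\fv\oplus\z$. Here $\z$ is central, $[\fv,\fv]\subset\z$, and $\la[U,V],Z\ra=\la j_ZU,V\ra$. Let $N(j)$ be the corresponding simply connected Lie group with its left-invariant metric.

\begin{theorem}\label{ThNil}
Let $\z$ be a compact Lie algebra with an invariant inner product, let $\pi:\z\to\so(\fu)$ be a representation, and let $c:\z\to\so(\fw)$ be a linear map such that $c_Z^2=-|Z|^2\id$. Then $N(\pi\oplus c)$ is a D'Atri space. One of these groups has dimension 16, admits a cocompact lattice and is not a $\mathfrak C$-space. Consequently, in each dimension $n\geq 16$ there exists a compact D'Atri space that is not a $\mathfrak C$-space.
\end{theorem}

The two extreme cases of the first statement are known. For $\fw=0$ one obtains naturally reductive nilmanifolds \cite{La}, and for $\fu=0$ one obtains the generalized Heisenberg groups, which are D'Atri spaces by a theorem of Kaplan \cite{Ka}.

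All our examples are locally homogeneous. We do not decide whether every D'Atri space is locally homogeneous, or whether every $\mathfrak C$-space is a D'Atri space.

\section{The density of probabilistically commutative spaces}\label{sec:symbols}

The considerations of this section are local. For nearby points $p,q$ we write $v=\exp_p^{-1}q$ and $\theta(p,q)=\theta(v)$. For a smooth function $a(p,q)$ defined near the diagonal, let
$$(K_af)(p)=\sum_{k\geq0}\frac{t^k}{k!}\,\Delta_0^k\Big(a(p,\exp_pv)\,\theta(v)\,f(\exp_pv)\Big)\Big|_{v=0}.$$
Thus $K_a$ is a formal power series in $t$ whose coefficients are differential operators. The series $K_af$ is the asymptotic expansion as $t\to0^+$ of
$$(4\pi t)^{-n/2}\int e^{-d(p,q)^2/4t}\,a(p,q)f(q)\,d\mathrm{vol}(q),$$
where $a$ is cut off outside a neighborhood of the diagonal. This expansion may be differentiated with respect to $p$ and $t$. If a vector field $X$ acts on the variable $p$, then $X(d^2)=-2\la X,v\ra$, and we get
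\begin{equation}\label{eqK}
2t\,X\circ K_a=K_{\la X,v\ra a}+2t\,K_{Xa}.
\end{equation}
The series
$$E=K_{1/\theta}=\sum_{k\geq0}\frac{t^k}{k!}\Delta^{(k)}$$
starts with the identity, so it is invertible. We define differential operators $A_{a,j}$ by
$$A_a=\sum_{j\geq 0}t^jA_{a,j}=K_{a/\theta}\circ E^{-1}.$$
Symbols are normalized in such a way that the symbol of a vector field $X$ is $\la X,\xi\ra$.

\begin{lem}\label{LemSymbol}
The operator $A_{a,j}$ has order at most $j$. Its symbol of order $j$ is the term of degree $j$ in the Taylor series of the function $\xi\mapsto a(p,\exp_p2\xi)$.
\end{lem}

\begin{proof}
Choose a local orthonormal frame $X_1,\dots,X_n$. By the Hadamard lemma,
$$a(p,q)=a(p,p)+\sum_i\la X_i,v\ra\,a_i(p,q)$$
with smooth functions $a_i$. Let $b_i=\theta X_i(a_i/\theta)$. Applying \eqref{eqK} to the functions $a_i/\theta$, we obtain
$$A_a=a(p,p)+2t\sum_i\big(X_i\circ A_{a_i}-A_{b_i}\big).$$
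This proves the statement for $j=0$. Suppose that it holds for $j-1$ and for all functions. Then
$$A_{a,j}=2\sum_i\big(X_i\circ A_{a_i,j-1}-A_{b_i,j-1}\big)$$
has order at most $j$, and the operators $A_{b_i,j-1}$ do not contribute to its symbol of order $j$. This symbol is therefore the term of degree $j$ of $\sum_i\la X_i,2\xi\ra\,a_i(p,\exp_p2\xi)$, as required.
\end{proof}

{\bf Proof of Theorem \ref{ThInv}.} By the construction of Minakshisundaram and Pleijel \cite{MP}, there are smooth functions $u_k(p,q)$ near the diagonal such that $u_0=\theta^{-1/2}$ and
$$(4\pi t)^{-n/2}e^{-d^2/4t}\sum_{k\geq0}t^ku_k$$
is a formal solution of the heat equation in $(t,p)$. Hence the series $\sum_kt^kK_{u_k}$ is annihilated by $\partial_t-\Delta$. Its constant term is the identity, so it equals $e^{t\Delta}=\sum_kt^k\Delta^k/k!$. Consequently,
$$\sum_{j\geq0}t^jD_j:=e^{t\Delta}\circ E^{-1}=\sum_{k\geq0}t^kA_{\theta u_k}.$$
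By Lemma \ref{LemSymbol}, the operator $D_j$ has order at most $j$, and only the summand with $k=0$ contributes to its symbol of order $j$. This symbol is $2^j\eta_j$, where $\eta_j$ is the term of degree $j$ of $\theta^{1/2}$.

On the other hand, each $D_j$ is a polynomial in the operators $\Delta^{(k)}$. If these commute, then $[D_j,D_k]=0$. Taking the symbol of order $j+k-1$, we conclude that $\{\eta_j,\eta_k\}=0$. \qed

\begin{lem}\label{LemProduct}
If the density of a Riemannian product is involutive, then so is the density of each factor.
\end{lem}

\begin{proof}
For a product, $\ln\theta(v',v'')=\ln\theta'(v')+\ln\theta''(v'')$. The bracket of two Taylor coefficients of $\ln\theta$ is the sum of the corresponding brackets for the factors, and the second summand vanishes at $v''=0$.
\end{proof}

\section{The density of normal homogeneous spaces}\label{sec:normal}

Let $G$ be a compact connected Lie group, and let $H$ be a closed connected subgroup. Fix an invariant inner product on $\g$, put $\m=\h^\bot$, and endow $G/H$ with the induced normal metric. The $G$-invariant functions on $T^*(G/H)$ correspond to the $H$-invariant functions on $\m$. Up to a common sign, their Poisson bracket is
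\begin{equation}\label{eqBracket}
\{F,F'\}(X)=\la X,[\nabla F(X),\nabla F'(X)]\ra,
\end{equation}
where the gradients are taken in $\m$, see \cite{Th}. The invariance of $F$ means that $[\nabla F(X),X]\in\m$. Thus
\begin{equation}\label{eqFlow}
\dot X=[\nabla F(X),X]
\end{equation}
defines a flow on $\m$. It preserves $|X|$, and it preserves an invariant function $F'$ if and only if $\{F,F'\}=0$.

The restrictions to $\m$ of $G$-invariant functions on $\g$ will be called Casimir functions. They commute with all invariant functions, since the flow \eqref{eqFlow} is tangent to the adjoint orbits.

The geodesics through the origin are the curves $\exp(tX)H$, $X\in\m$. The formula for the differential of the exponential map of $G$ gives
\begin{equation}\label{eqTheta}
\theta(X)=\det\big(\pr_\m\circ\,\varphi(\ad_X)|_\m\big),\qquad \varphi(z)=\frac{1-e^{-z}}{z}.
\end{equation}
We use this formula to define $\theta$ on all of $\m$. For each $X$, the function $r\mapsto\theta(rX)$ is entire and of exponential type. We say that the pair $(\g,\h)$ is involutive if this density is involutive.

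For small $X$, Jacobi's identity for complementary minors turns \eqref{eqTheta} into
$$\theta(X)=\det\varphi(\ad_X)\cdot\det\big(\pr_\h\circ\,\varphi(\ad_X)^{-1}|_\h\big).$$
The first factor is an even Casimir function. Let
$$C_k=\pr_\h\circ\ad_X^k|_\h.$$
Since $1/\varphi(z)=\frac z2+\frac z2\coth\frac z2$ and $C_1=0$, the second factor is
$$\det\Big(\id+\frac{C_2}{12}-\frac{C_4}{720}+\frac{C_6}{30240}-\cdots\Big).$$
In particular, $\theta$ is even. The logarithm of the second factor equals
$$\frac{P_2}{12}-\frac{P_4}{1440}+\frac{P_6}{181440}+\cdots,$$
where
\begin{equation}\label{eqP}
P_2=\tr C_2,\qquad P_4=2\tr C_4+5\tr C_2^2,\qquad P_6=6\tr C_6+21\tr (C_2C_4)+35\tr C_2^3.
\end{equation}
This gives the following test.

\begin{lem}\label{LemP}
If the pair $(\g,\h)$ is involutive, then the polynomials $P_2,P_4,P_6$ commute.
\end{lem}

Suppose from now on that $H$ contains a maximal torus $T$ of $G$. Let $\Phi$ and $\Phi_H\subset\Phi$ be the root systems of $G$ and $H$.

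\begin{prop}\label{PropHered}
Let $\Psi\subset\Phi$ be a subsystem that contains each root lying in its $\mathbb Z$-span. Let $\fl\subset\g$ be the subalgebra containing $\ft$ with the root system $\Psi$. If the pair $(\g,\h)$ is involutive, then so is the pair $(\fl,\h\cap\fl)$.
\end{prop}

\begin{proof}
Let $T_\Psi\subset T$ be the common kernel of the roots from $\Psi$. A character of $T$ is trivial on $T_\Psi$ if and only if it lies in the $\mathbb Z$-span of $\Psi$. Hence $\fl$ is the space of $T_\Psi$-fixed vectors in $\g$. Since $T_\Psi\subset H$, the gradient of an $H$-invariant function at a point of $\m_0=\m\cap\fl$ belongs to $\m_0$. By \eqref{eqBracket}, the restrictions $\theta_j|_{\m_0}$ commute with respect to the bracket of the pair $(\fl,\h\cap\fl)$.

For $X\in\m_0$, both $\ad_X$ and $\pr_\m$ preserve the decomposition $\g=\fl\oplus\fl^\bot$. From \eqref{eqTheta} we get
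$$\theta|_{\m_0}=\theta^0\cdot\theta^1,$$
where $\theta^0$ is the density of the pair $(\fl,\h\cap\fl)$, and $\theta^1$ is the determinant on $\m\cap\fl^\bot$. Both factors are entire along the lines through the origin.

We claim that an $(\h\cap\fl)$-invariant polynomial $F$ on $\m_0$ that commutes with all $\theta_j|_{\m_0}$ also commutes with all $\theta^0_j$. Let $X(\tau)$ be a solution of \eqref{eqFlow} in $\m_0$. The entire function $r\mapsto\theta(rX(\tau))$ does not depend on $\tau$. Hence the complex zeros of
$$f_\tau(r)=\theta^0(rX(\tau))$$
lie in a fixed discrete set. By Rouch\'e's theorem, the order of vanishing of $f_\tau$ at each point of this set is constant in $\tau$. The functions $f_\tau$ are even and of exponential type, and $f_\tau(0)=1$. By the Hadamard factorization theorem, such a function is determined by its zeros and their multiplicities. Thus $f_\tau$ does not depend on $\tau$, which proves the claim.

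Applying the claim to $F=\theta_k|_{\m_0}$, we get $\{\theta_k|_{\m_0},\theta^0_j\}=0$ for all $j,k$. So the claim applies to $F=\theta^0_j$ as well, and it gives $\{\theta^0_j,\theta^0_k\}=0$.
\end{proof}

\section{Three spaces of rank two}\label{sec:ranktwo}

\begin{prop}\label{PropThree}
The following pairs are not involutive:
$$(\su(3),\ft),\qquad(\so(5),\ft),\qquad(\g_2,\fu(2)),$$
where in the last case the roots of $\fu(2)$ are long.
\end{prop}

{\bf Proof of Proposition \ref{PropThree}.} In each case we use Lemma \ref{LemP}. Since $\g$ is simple, the inner product is unique up to a factor, which plays no role.

\medskip

{\bf Case 1.} Let $\g=\su(3)$. Write $X=iY$, where $Y$ is a Hermitian matrix with zero diagonal. Put
$$a_1=|Y_{23}|^2,\qquad a_2=|Y_{31}|^2,\qquad a_3=|Y_{12}|^2,$$
and let $s,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in $a_1,a_2,a_3$. Then $s=\frac12\tr Y^2$ and $d=\det Y$ are Casimir functions, and
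$$Y^3=sY+d\id.$$
We may replace $\ft$ by the space of all diagonal matrices, since $\ad_Y$ annihilates the identity matrix. Then $C_{2m}=(-1)^mN_{2m}$, where
$$(N_{2m})_{jk}=\sum_{l=0}^{2m}(-1)^l\binom{2m}{l}(Y^{2m-l})_{jk}(Y^l)_{kj}.$$
The matrices $N_{2m}$ are symmetric and have zero row sums. For $\{j,k,l\}=\{1,2,3\}$ we have $|(Y^2)_{jk}|^2=a_ja_k$ and $(Y^3)_{jk}=sY_{jk}$, whence
$$(N_2)_{jk}=-2a_l,\qquad (N_4)_{jk}=-(8sa_l-6a_ja_k).$$
If two symmetric $3\times3$ matrices $N,N'$ with zero row sums have the off-diagonal entries $-w_l$ and $-w'_l$, then
$$\tr N=2\sum w_l,\qquad \tr(NN')=\Big(\sum w_l\Big)\Big(\sum w'_l\Big)+3\sum w_lw'_l.$$
This gives
$$\tr N_2=4s,\qquad \tr N_2^2=16s^2-24\sigma_2,\qquad \tr N_4=16s^2-12\sigma_2,$$
$$\tr(N_2N_4)=64s^3-108s\sigma_2-108\sigma_3.$$
Since $N_2$ has rank at most two, $\tr N_2^3$ is a polynomial in $\tr N_2$ and $\tr N_2^2$. Next, $(Y^2)_{jj}=s-a_j$, so each $(Y^l)_{jj}$ is an affine function of $a_j$ whose coefficients lie in $\Real[s,d]$ and do not depend on $j$. Hence $\tr N_6\in\Real[s,d,\sigma_2]$. Substituting into \eqref{eqP}, we obtain
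$$P_4=112s^2-144\sigma_2,\qquad P_6-2268\sigma_3\in\Real[s,d,\sigma_2].$$
Therefore $\{P_4,P_6\}$ is a non-zero multiple of $\{\sigma_2,\sigma_3\}$.

Let $X=X_1+X_2+X_3$ be the decomposition with respect to the three real root spaces. The gradient of $a_l$ is a fixed multiple of $X_l$. By \eqref{eqBracket},
$$\{a_1,a_2\}=\{a_2,a_3\}=\{a_3,a_1\}=\kappa,$$
where $\kappa$ is a non-zero multiple of the non-zero polynomial $\la X_3,[X_1,X_2]\ra$. Thus
$$\{\sigma_2,\sigma_3\}=\kappa\,\big(a_3^2(a_1-a_2)+a_1^2(a_2-a_3)+a_2^2(a_3-a_1)\big)\neq0.$$

\medskip

{\bf Case 2.} Let $\g=\so(5)=\so(4)\oplus\Real^4$, and let the elementary skew-symmetric matrices be orthonormal. The algebra $\ft$ is spanned by the rotations of the coordinate planes $(12)$ and $(34)$. Write $X=X_0+Y$ with $X_0\in\so(4)\cap\m$ and $Y=(y_1,\dots,y_4)\in\Real^4$. Then
$$P_2=-2|X_0|^2-|Y|^2,\qquad P_2+2|X|^2=|Y|^2.$$
The flow \eqref{eqFlow} of the function $\frac12|Y|^2$ is
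$$\dot X_0=0,\qquad\dot Y=[Y,X_0].$$
Suppose that it preserves $P_4$. Considering the terms of the derivative of $P_4$ that are linear in $X_0$, we see that $P_4|_{\Real^4}$ is annihilated by each $X_0\in\so(4)\cap\m$.

For $X=Y$ we have $\ad_Y^3=-|Y|^2\ad_Y$. Hence $C_4=-|Y|^2C_2$, where $C_2=-\diag(y_1^2+y_2^2,\,y_3^2+y_4^2)$, and
$$P_4(Y)=2|Y|^4+5(y_1^2+y_2^2)^2+5(y_3^2+y_4^2)^2.$$
This polynomial is not invariant under the rotations of the plane $(13)$, whose generator lies in $\so(4)\cap\m$. Thus $\{P_2,P_4\}\neq0$.

\medskip

{\bf Case 3.} Let $\g=\g_2$. Consider the symmetric decomposition
$$\g_2=(\fk_s\oplus\fk_l)\oplus\p,$$
where $\fk_s\cong\fk_l\cong\su(2)$ correspond to orthogonal short and long roots. The module $\p^{\mathbb C}$ is the tensor product of the irreducible $\fk_s$-module of dimension 4 and the irreducible $\fk_l$-module of dimension 2. Normalize the inner product so that $\fk_s$ has an orthonormal basis $e_1,e_2,e_3$ with $[e_1,e_2]=e_3$ and cyclically. Then
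$$\h=\Real e_3\oplus\fk_l,\qquad\m=\Real e_1\oplus\Real e_2\oplus\p.$$
The vectors of a basis of $\fk_l$ with the same brackets have squared length $\frac13$. So the Casimir operator of $\fk_l$ acts on $\p$ as $3\cdot\frac34=\frac94$.

Put $J_a=i\ad_{e_a}|_{\p^{\mathbb C}}$. These operators are Hermitian. In a suitable orthonormal basis $f_1,\dots,f_4$ of the four-dimensional factor,
$$J_3=\frac12\diag(3,1,-1,-3),\qquad
J_1=\frac12\begin{pmatrix}0&\sqrt3&0&0\\ \sqrt3&0&2&0\\0&2&0&\sqrt3\\0&0&\sqrt3&0\end{pmatrix}.$$
Write $X=X_0+Y$ with $X_0\in\Real e_1\oplus\Real e_2$ and $Y\in\p$. Then
$$F:=-P_2-|X|^2=\la SY,Y\ra,\qquad S=J_3^2+\frac54=\frac12\diag(7,3,3,7).$$

Let us compute $P_4(e_1+Y)$ up to the second order in $Y$. We have $\tr C_4=\sum|\ad_X^2h|^2$, where $h$ runs through an orthonormal basis of $\h$. For $h\in\fk_l$ and for $h=e_3$ it holds, respectively,
$$\ad_X^2h=-[e_1,[h,Y]]+[Y,[Y,h]],\qquad \ad_X^2e_3=-e_3-DY+[Y,[Y,e_3]],$$
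where
$$D=(\ad_{e_1}\ad_{e_3}-\ad_{e_2})|_\p=J_3J_1-2J_1J_3.$$
Hence
\begin{align*}
\tr C_4&=1+\tfrac94|J_1Y|^2+2|J_3Y|^2+|DY|^2+O(|Y|^4),\\
\tr C_2^2&=1+2|J_3Y|^2+O(|Y|^4).
\end{align*}
The invariant polynomial $F'=P_4-7|X|^4$ is even in $Y$ and vanishes for $Y=0$. We have found that
$$F'(e_1+Y)=\la QY,Y\ra+O(|Y|^4),\qquad Q=\tfrac92J_1^2+14J_3^2+2D^*D-14.$$
At the point $e_1+Y$, the flow \eqref{eqFlow} of $\frac12F$ satisfies $\dot Y=-[e_1,SY]$ and $\dot X_0=O(|Y|^2)$. If $\{F,F'\}=0$, then the terms quadratic in $Y$ give
\begin{equation}\label{eqQS}
QJ_1S=SJ_1Q.
\end{equation}
From
$$Df_1=-\tfrac{5\sqrt3}{4}f_2,\qquad Df_2=\tfrac{\sqrt3}{4}f_1-\tfrac32f_3,\qquad Df_3=\tfrac32f_2-\tfrac{\sqrt3}{4}f_4$$
we get $Q_{11}=\frac{121}{4}$, $Q_{22}=\frac94$ and $Q_{31}=-\frac{3\sqrt3}{2}$. Consequently,
$$(QJ_1S)_{21}=\frac{63\sqrt3}{16},\qquad(SJ_1Q)_{21}=\frac{327\sqrt3}{16}.$$
This contradicts \eqref{eqQS}, so $\{P_2,P_4\}\neq0$. \qed

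\medskip

{\bf Proof of Corollary \ref{CorMain}.} The product of $\SU(3)/T^2$ with a flat torus of dimension $n-6$ is normal homogeneous, hence it is naturally reductive and a D'Atri space. By Proposition \ref{PropThree} and Lemma \ref{LemProduct}, its density is not involutive. It remains to apply Theorem \ref{ThInv}. \qed

\section{Spaces of positive Euler characteristic}\label{sec:class}

\begin{prop}\label{PropSimple}
Let $\g$ be simple, and let $\h\neq\g$ be a subalgebra of maximal rank. If the pair $(\g,\h)$ is involutive, then it is either a symmetric pair or one of the following:
$$(\so(2k+1),\fu(k)),\qquad(\mathfrak{sp}(k),\fu(1)\oplus\mathfrak{sp}(k-1)),\qquad(\g_2,\su(3)).$$
\end{prop}

\begin{proof}
Recall that $\Phi_H=-\Phi_H$, and that $\Phi_H$ is closed, i.e., it contains each root that is a sum of two of its elements.

First let $\g=\g_2$. The long roots form a subsystem of type $A_2$ to which Proposition \ref{PropHered} applies. By Proposition \ref{PropThree}, $\Phi_H$ contains a long root, and $\h\neq\fu(2)$. Thus $\h$ is either $\su(3)$ or the symmetric subalgebra $\so(4)$.

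Now let $\g\neq\g_2$. Three roots with zero sum span a plane that meets $\Phi$ in a subsystem of type $A_2$ or $B_2$. By Propositions \ref{PropHered} and \ref{PropThree}, this subsystem is not disjoint from $\Phi_H$. In particular,
\begin{equation}\label{eqTriple}
\text{among three roots of equal length with zero sum, at least one belongs to }\Phi_H.
\end{equation}
Suppose that the pair is not symmetric, i.e., $[\m,\m]\not\subset\h$. Then there are three roots outside $\Phi_H$ with zero sum. By \eqref{eqTriple}, they lie in a subsystem of type $B_2$, and the remaining pair of roots of this subsystem must belong to $\Phi_H$. So there are orthogonal short roots $\alpha,\beta$ such that
$$\alpha,\ \beta,\ \alpha+\beta\notin\Phi_H,\qquad \alpha-\beta\in\Phi_H.$$
Hence $\Phi$ has type $B_k$ with $k\geq 2$, type $C_k$ with $k\geq 3$, or type $F_4$.

In the standard coordinates, each of these systems contains the root system $D_k=\{\pm\varepsilon_i\pm\varepsilon_j\}$, with $k=4$ for $F_4$. Define $\chi:D_k\to\mathbb Z_2$ to be $0$ on the roots from $\Phi_H$ and $1$ on the other roots. By \eqref{eqTriple} and the closedness of $\Phi_H$, we have $\chi(\gamma+\delta)=\chi(\gamma)+\chi(\delta)$ whenever $\gamma,\delta,\gamma+\delta\in D_k$. By induction on the height, $\chi$ extends to a homomorphism on the root lattice of $D_k$. The value $\chi(2\varepsilon_i)$ does not depend on $i$, since $2\varepsilon_i-2\varepsilon_j$ is twice a root.

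\medskip

{\bf Case $B_k$.} We may assume that $\alpha=\varepsilon_1$ and $\beta=\varepsilon_2$. Then $\chi(2\varepsilon_i)=\chi(\alpha+\beta)+\chi(\alpha-\beta)=1$. So for each $i>1$ exactly one of the roots $\varepsilon_1\pm\varepsilon_i$ belongs to $\Phi_H$. After changing the signs of some $\varepsilon_i$ with $i>2$, we get $\Phi_H\cap D_k=\{\varepsilon_i-\varepsilon_j\}$. Since $\varepsilon_1\notin\Phi_H$ and $\Phi_H$ is closed, no $\varepsilon_i$ belongs to $\Phi_H$. Thus $\h=\fu(k)$.

\medskip

{\bf Case $C_k$.} We may assume that $\alpha=\varepsilon_1+\varepsilon_2$ and $\beta=\varepsilon_1-\varepsilon_2$. Then $\chi(2\varepsilon_i)=\chi(\alpha)+\chi(\beta)=0$, so $\chi$ takes the same value on the two roots $\varepsilon_1\pm\varepsilon_i$. They cannot both belong to $\Phi_H$, since their sum $2\varepsilon_1$ does not. Hence $\chi(\varepsilon_1\pm\varepsilon_i)=1$ for all $i>1$. It follows that $\Phi_H$ contains all roots $\pm\varepsilon_i\pm\varepsilon_j$ with $i,j>1$, and therefore all $\pm2\varepsilon_i$ with $i>1$. Thus $\h=\fu(1)\oplus\mathfrak{sp}(k-1)$.

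\medskip

{\bf Case $F_4$.} Using the Weyl group, we may assume that $\alpha=\varepsilon_1$ and $\beta=\varepsilon_2$. The argument of the first case, applied to $B_4\subset F_4$, shows that $\varepsilon_3,\varepsilon_4\notin\Phi_H$. Consider the short roots
$$\tfrac12(1,1,1,1),\qquad\tfrac12(1,1,1,-1),\qquad\tfrac12(1,1,-1,-1),\qquad\tfrac12(1,1,-1,1)$$
in this cyclic order. Two neighbors differ by $\pm\varepsilon_3$ or $\pm\varepsilon_4$, so by \eqref{eqTriple} at least one of them belongs to $\Phi_H$. Hence $\Phi_H$ contains the first and the third root, or the second and the fourth one. In both cases it contains their sum $\varepsilon_1+\varepsilon_2=\alpha+\beta$, a contradiction.
\end{proof}

{\bf Proof of Theorem \ref{ThClass}.} By Theorem \ref{ThInv}, condition 1 implies condition 2.

Suppose that condition 2 holds. Write $M=G/H$, where $G$ is the connected isometry group. The group $H$ is connected, and it has maximal rank, since the Euler characteristic is positive. The center of $G$ lies in $H$, so it is trivial. Hence $G$ is a product of simple groups $G_i$, and $H$ is a product of subgroups $H_i\subset G_i$ of maximal rank. The real root spaces are pairwise non-isomorphic $T$-modules, so $M$ is the Riemannian product of the g.o.\ spaces $G_i/H_i$. By Lemma \ref{LemProduct}, their densities are involutive.

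Alekseevsky and Nikonorov \cite{AN} proved that a compact simply connected g.o.\ space $G_i/H_i$ of positive Euler characteristic with simple $G_i$ either has a normal metric, or belongs to one of the two series from condition 3. To the normal factors we apply Proposition \ref{PropSimple}. Since $\mathrm{G}_2/\SU(3)$ is a round sphere, we obtain condition 3.

Symmetric spaces are commutative. The spaces of the two series are commutative as well, since they appear in Kr\"amer's list of spherical pairs \cite{Kr}. Products of commutative spaces are commutative, so condition 3 implies condition 4.

If $M$ is commutative, then the $G$-module $L^2(M)$ is multiplicity free. The operators $L_r$ are $G$-equivariant, so they act by scalars on its irreducible submodules, and they commute. Thus condition 4 implies condition 1. \qed

\section{D'Atri nilmanifolds with non-constant Jacobi eigenvalues}\label{sec:nil}

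Consider a group $N(j)$ and identify its tangent spaces with $\fv\oplus\z$ by left translations. For left-invariant fields $U,V\in\fv$ and $Y,Z\in\z$, the Levi-Civita connection is given by
$$\nabla_VU=\tfrac12[V,U],\qquad\nabla_VZ=\nabla_ZV=-\tfrac12j_ZV,\qquad\nabla_ZY=0,$$
see \cite{Eb}. The geodesic with the initial velocity $V+Z$ has the velocity $V(t)+Z$, where
$$V(t)=e^{tJ}V,\qquad J=j_Z.$$
Define $A=A(t):\z\to\fv$ by $AY=j_YV(t)$, so that $A^*U=[V(t),U]$. A variation field $U+Y$ changes the velocity by $\dot U+(\dot Y+A^*U)$. Linearizing the equations $\dot V=j_ZV$, $\dot Z=0$, we see that the Jacobi fields are the solutions of
\begin{equation}\label{eqJacobi}
\ddot U-J\dot U=A\zeta,\qquad\dot Y+A^*U=\zeta,
\end{equation}
where $\zeta\in\z$ is constant. The covariant derivative along the geodesic is
$$\frac{d}{dt}+\frac12\begin{pmatrix}-J&-A\\A^*&0\end{pmatrix}.$$
Applying it twice to a solution of \eqref{eqJacobi}, we find the Jacobi operator
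\begin{equation}\label{eqR}
\mathcal R=\begin{pmatrix}-\frac34AA^*-\frac14J^2&B\\[2pt] B^*&\frac14A^*A\end{pmatrix},\qquad B=\tfrac12\dot A-\tfrac14JA.
\end{equation}

Let $Z$ be small. Then for each $\zeta$ the first equation in \eqref{eqJacobi} has a unique solution $U_\zeta$ such that $U_\zeta(0)=U_\zeta(1)=0$. Define the endomorphism $Q^j(V,Z)$ of $\z$ by
$$Q^j(V,Z)\zeta=-\int_0^1A^*U_\zeta\,dt.$$
It is symmetric, since the operator $\frac{d^2}{dt^2}-J\frac{d}{dt}$ with the Dirichlet conditions is symmetric. The density is the determinant of the map that sends the initial derivative of a Jacobi field vanishing at $t=0$ to its value at $t=1$. For such a field,
$$U(t)=U_\zeta(t)+\int_0^te^{sJ}U_0\,ds$$
with some $U_0\in\fv$, and the passage from $(U_0,\zeta)$ to the initial derivative is unipotent. Consequently,
\begin{equation}\label{eqThetaNil}
\theta(V+Z)=\det\Big(\int_0^1e^{sJ}ds\Big)\cdot\det\big(\id+Q^j(V,Z)\big).
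\end{equation}

\begin{lem}\label{LemClifford}
Let $c$ be as in Theorem \ref{ThNil}, let $W\in\fw$, and let $Z\neq0$ be small. Then $Q^c(W,Z)$ acts by scalars on $\Real Z$ and on $Z^\bot$. These scalars depend only on $|W|$ and $|Z|$.
\end{lem}

\begin{proof}
Here $J=c_Z$ and $J^2=-|Z|^2\id$. If $\zeta\bot Z$, then $c_\zeta$ anticommutes with $J$, so $A\zeta=e^{-tJ}c_\zeta W$. Hence $U_\zeta=(a(t)+b(t)J)c_\zeta W$, where the real functions $a,b$ depend only on $|Z|$. For $\zeta,\zeta'\bot Z$ we get
$$\la Q^c\zeta,\zeta'\ra=\lambda\,|W|^2\la\zeta,\zeta'\ra+\lambda'\la Jc_\zeta W,c_{\zeta'}W\ra,$$
where $\lambda,\lambda'$ depend only on $|Z|$. The last summand is skew-symmetric in $\zeta,\zeta'$, while the other two terms are symmetric. So it vanishes.

The vectors $AZ$ and $U_Z$ stay in the $J$-invariant span of $W$ and $JW$, with coefficients that depend only on $t$ and $|Z|$. This span is orthogonal to $A\zeta$ for $\zeta\bot Z$. Thus $Z$ is an eigenvector, and its eigenvalue depends only on $|W|$ and $|Z|$.
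\end{proof}

{\bf Proof of Theorem \ref{ThNil}.} Let $j=\pi\oplus c$, and write the initial velocity as $V+W+Z$ with $V\in\fu$ and $W\in\fw$. Let $\rho_t=e^{t\ad_Z}$, where $\ad$ refers to the compact Lie algebra $\z$. We have
$$Q^j(V+W,Z)=Q^\pi(V,Z)+Q^c(W,Z).$$
The pair of orthogonal maps $(e^{t\pi_Z},\rho_t)$ preserves $\pi$ and fixes $Z$. Therefore
$$Q^\pi(V(t),Z)=\rho_t\,Q^\pi(V,Z)\,\rho_t^{-1}.$$
By Lemma \ref{LemClifford}, the operator $Q^c(W(t),Z)$ is constant and commutes with $\rho_t$; for $Z=0$ this is trivial. Now \eqref{eqThetaNil} shows that near the zero section $\theta$ is invariant under the geodesic flow. On any Riemannian manifold it holds $\theta(\dot\gamma(0))=\theta(-\dot\gamma(1))$. Hence $\theta$ is even, and $N(j)$ is a D'Atri space.

Let us construct the example. Let $\mathbf i,\mathbf j,\mathbf k$ be the quaternion units, and let
$$\z=\operatorname{Im}\mathbb H\oplus\Real e_4\cong\su(2)\oplus\Real$$
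have the orthonormal basis $e_1=\mathbf i$, $e_2=\mathbf j$, $e_3=\mathbf k$, $e_4$. Put $\fu=\mathbb H$ and
$$\pi_{e_a}V=e_aV\quad(a=1,2,3),\qquad\pi_{e_4}V=V\mathbf i.$$
Let $\fw$ be the space of octonions, and let $c_a=c_{e_a}$, $a=1,\dots,4$, be the left multiplications by four distinct imaginary basis units. The group $N(j)$ has dimension 16. Its structure constants are integers, so it has a cocompact lattice by Malcev's criterion.

The operator $\omega=c_1c_3c_4$ is a symmetric involution. It commutes with $c_1,c_3,c_4$ and anticommutes with $c_2$. Choose a unit vector $W$ with $\omega W=W$, and consider the geodesic with $Z=e_3$ and $V=1$. Then $V(t)=e^{t\mathbf k}$ and $\omega W(t)=W(t)$.

Let $A_\fu,B_\fu$ and $A_\fw,B_\fw$ be the components of $A$ and $B$. The Clifford relations give
\begin{equation}\label{eqBw}
A_\fw^*A_\fw=\id,\qquad B_\fw e_3=-\tfrac14W(t),\qquad B_\fw e_a=-\tfrac34c_3c_aW(t)\quad(a\neq3).
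\end{equation}
Expanding the cube of \eqref{eqR}, we obtain
$$\tr\mathcal R^3=-\tfrac94\|A^*B\|^2+\cdots,$$
where $\|\cdot\|$ is the Hilbert--Schmidt norm. The dots stand for a linear combination of $\tr J^6$ and of traces of products of the operators $A^*J^{2l}A$ and $B^*J^{2l}B$, $l\geq0$. Each of these operators is the sum of a $\fu$-part and a $\fw$-part. The $\fu$-part evolves by conjugation with $\rho_t$. By \eqref{eqBw}, the $\fw$-part is constant and acts by scalars on $\Real Z$ and $Z^\bot$, so it commutes with $\rho_t$. Hence the omitted terms are constant.

It remains to consider $A^*B=A_\fu^*B_\fu+A_\fw^*B_\fw$. The first summand evolves by conjugation with $\rho_t$, so its norm is constant. The entries $\la A_\fw e_a,B_\fw e_b\ra$ of the second summand vanish if $a=3$ or $b=3$, and otherwise they equal $\frac34\la W(t),c_ac_3c_bW(t)\ra$. This expression is zero for $a=b$. It is also zero if exactly one of $a,b$ equals 2, since then $c_ac_3c_b$ anticommutes with $\omega$. The only non-zero entries are therefore
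$$\la A_\fw e_1,B_\fw e_4\ra=\tfrac34,\qquad\la A_\fw e_4,B_\fw e_1\ra=-\tfrac34.$$
Writing $V$ for $V(t)$, we have
$$A_\fu e_1=\mathbf iV,\qquad A_\fu e_4=V\mathbf i,\qquad B_\fu e_1=-\tfrac34\mathbf jV,\qquad B_\fu e_4=\tfrac14\mathbf kV\mathbf i,$$
and so
$$\la A_\fu e_1,B_\fu e_4\ra-\la A_\fu e_4,B_\fu e_1\ra=\tfrac12\la\mathbf jV,V\mathbf i\ra=\tfrac12\sin2t.$$
We conclude that $\|A^*B\|^2=\mathrm{const}+\frac34\sin2t$, and
$$\tr\mathcal R^3=\mathrm{const}-\frac{27}{16}\sin2t.$$
Thus $N(j)$ is not a $\mathfrak C$-space. The product of a compact quotient of $N(j)$ with a flat torus gives the required example in each dimension $n\geq16$. \qed

\end{document}
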